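\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\leML}{\le_{\mathrm{ML}}}
\newcommand{\cost}{\mathbf c}
\newcommand{\dost}{\mathbf d}
\newcommand{\lc}{\underline{\mathbf c}}
\newcommand{\ld}{\underline{\mathbf d}}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dg}[1]{[\![#1]\!]}

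\begin{document}

\title{Fragments of $\Omega$ and growth rates of Martin-L\"of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg, Miller, Nies and Turetsky proved that, for an infinite computable set $R$, the class of $K$-trivial sets computed by the fragment $\Omega_R$ is classified by the counting function of $R$ up to an additive constant. We show that this classification holds for all $h$-computably approximable sets if and only if $\sum_x h(x)2^{-x}$ converges. We then extend it, with a logarithmic error, to arbitrary counting functions, arbitrary Martin-L\"of random oracles, and ML-reducibility between arbitrary $K$-trivial sets. For the last of these we show that a logarithmic error does occur. As applications, every nonzero ideal in the ML-degrees of $K$-trivials has an undecidable first-order theory, and the ideal of strongly jump-traceable sets is not principal. The latter confirms a conjecture of the same authors.
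\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $K$-trivial sets can be compared by asking which Martin-L\"of (ML) random sequences compute them. Following Bienvenu et al.\ \cite{BGKNT}, one writes $A\leML B$ if each ML-random that computes $B$ computes $A$ as well. Greenberg, Miller, Nies and Turetsky \cite{GMNT} found a part of the resulting degree structure that is governed by growth rates of functions. The aim of this paper is to show that, up to a logarithmic term, growth rates govern all of it.

\smallskip\noindent\emph{Earlier work on fragments of $\Omega$.}
For an infinite set $R$, let $\Omega_R$ be the subsequence of Chaitin's $\Omega$ formed by the bits with position in $R$. Let $|R\cap m|$ be the number of elements of $R$ below $m$. Greenberg, Miller and Nies \cite{GMN} used periodic sets $R$ to obtain a dense chain of ideals of $K$-trivials. In \cite[Thm.~6.6]{GMNT} it is shown that for all infinite \emph{computable} sets $R$ and $S$,
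\begin{equation}\label{eq:criterion}
\text{$\Omega_R$ computes each $K$-trivial below $\Omega_S$}
\iff |S\cap m|\le^+|R\cap m|.
\end{equation}
Moreover, the $K$-trivials below $\Omega_R$ are described by a cost function \cite[Thm.~7.1]{GMNT}. The same fragments have recently been used to characterise SJT-reducibility \cite{GNT}.

\smallskip\noindent\emph{Noncomputable sets of positions.}
For a computable function $h$, a set is \emph{$h$-c.a.}\ if it has a computable approximation that changes at most $h(x)$ times at each $x$. Our first result (Theorems~\ref{thm:exact} and~\ref{thm:threshold}) determines how far \eqref{eq:criterion} extends on this scale:
\begin{center}
\emph{\eqref{eq:criterion} holds for all infinite $h$-c.a.\ sets iff $\sum_x h(x)2^{-x}<\infty$.}
\end{center}
In the convergent case, which covers all Boolean combinations of c.e.\ sets, the description by a cost function persists. We also characterise exactly the ML-randoms that compute every $K$-trivial below $\Omega_R$.

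\smallskip\noindent\emph{The general criterion.}
By \cite{GMNT}, each noncomputable $K$-trivial $A$ is \emph{smart} for some cost function $\cost$: it obeys $\cost$, and the randoms computing it are those that fail a $\cost$-bounded test. We attach to $\cost$ a \emph{profile} $p_\cost$. Up to a constant this is the counting function of a set, and for the cost function of $\Omega_R$ it is $|R\cap m|$. Our main result, Theorem~\ref{thm:main}, includes the following. If $A$ and $B$ are smart for $\cost$ and $\dost$, then
\[
p_\cost(m)+2\log m\le^+p_\dost(m)\ \Rightarrow\ A\leML B\ \Rightarrow\ p_\cost(m)\le^+p_\dost(m)+5\log m .
\]
The theorem also shows that every ML-random $Y$ acts on the $K$-trivials like a fragment with counting function $m-K^Y(\Omega\uhr m)$. Conversely, the counting function of every set, of whatever complexity, is realised by some ML-random. Both statements hold up to $O(\log m)$.

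One would like to have $A\leML B\Leftrightarrow p_\cost\le^+p_\dost$, with no error term. This is false: the constant $5$ cannot be replaced by any number below $1$ (Theorem~\ref{thm:log}).

\smallskip\noindent\emph{Consequences for the ML-degrees.}
Each countable partial order embeds into the ML-degrees of $K$-trivials \cite[Thm.~7.4]{GMNT}. In Theorem~\ref{thm:undec} we prove that the first-order theory of this structure is undecidable, as is the theory of each of its nonzero ideals. The parameters in the coding come from noncomputable sets of positions; this lets us place them below any given nonzero degree. In Theorem~\ref{thm:sjt} we prove the conjecture that closes \cite{GMNT}: the ML-ideal of strongly jump-traceable sets is not principal.

\smallskip\noindent\emph{Methods and their sources.}
We rely on the existence theorems for smart sets from \cite{GMNT}, quoted in Fact~\ref{fact:known}. Our basic tool is a lower bound for the measure of any test that captures a random. It is proved by the ``hungry sets'' method of Hirschfeldt, Nies and Stephan \cite{HNS}, with goals proportional to the increments of $\Omega$ as in \cite{GMN} and \cite[Section~8]{GMNT}. Applying it to the product tests of \cite[Prop.~6.8]{GMNT} gives a short proof of \eqref{eq:criterion}. When no fragment is available, we build a substitute by forcing with $\Pi^0_1$ classes in the manner of Jockusch and Soare, while keeping control of their leftmost paths.

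We leave two problems open.

\begin{question}
Can $5\log m$ be replaced by $(1+o(1))\log m$ in Theorem~\ref{thm:main}? How far can the term $2\log m$ be reduced?
\end{question}

\begin{question}
Is true arithmetic many-one reducible to the theory of the ML-degrees of $K$-trivials?
\end{question}

\section{Definitions and basic facts}\label{sec:prelim}

``Random'' means ML-random, $\mu$ is Lebesgue measure, and logarithms have base~$2$. The symbols $\le^+$ and $\le^\times$ denote inequality, for all large arguments, up to an additive and a positive multiplicative constant respectively. For general background see \cite{Nies:book}.

Fix a strictly increasing computable sequence of dyadic rationals $\Omega_s$ with $\Omega_0=0$ and limit $\Omega$. Put
\[
\delta(n)=\Omega-\Omega_n,\qquad k(n)=\lfloor-\log\delta(n)\rfloor,\qquad n_m=\max\{n: k(n)\le m\},
\]
where $\max\emptyset=0$. Solovay completeness of $\Omega$ gives the following \cite[Lemma~4.2]{GMNT}: if a computable nondecreasing sequence of rationals $\alpha_s$ converges to $\alpha$, then
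\begin{equation}\label{eq:solovay}
\alpha-\alpha_n\le^\times\delta(n).
\end{equation}
In particular $1/n\le^\times\delta(n)$, so $k(n)\le n$ for large $n$. The intervals $[\Omega_n,\Omega_n+2(\Omega_{n+1}-\Omega_n)]$ form a Solovay test, so $\delta(n+1)>\delta(n)/2$ for large $n$. Hence $k(n_m)=m$ for large $m$.

For a string $\sigma$ let $n(\sigma)$ be the least $n$, if any, with $\Omega_n\ge0.\sigma$. This function is partial computable, and $\delta(n(\Omega\uhr m))\le2^{-m}$. In the other direction, if $m\le k(n)$ then $\Omega\uhr m$, and each $\Omega_s\uhr m$ with $s\ge n$, is either $\Omega_n\uhr m$ or its lexicographic successor.

\smallskip\noindent\emph{Cost functions.}
A \emph{cost function} is a computable function $\cost(n,s)\ge0$ that is nonincreasing in $n$, nondecreasing in $s$ and zero for $n\ge s$, and whose limit $\lc(n)=\lim_s\cost(n,s)$ is finite and tends to $0$. A set \emph{obeys} $\cost$ if it has a computable approximation for which the sum of $\cost(x_s,s)$ is finite, where $x_s$ is the least number that changes at stage $s$. We write $\cost\to\dost$ if each set obeying $\cost$ obeys $\dost$.

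A \emph{test} is a decreasing sequence $\seq{W_n}$ of uniformly $\Sigma^0_1$ classes. It is a \emph{$\cost$-test} if $\mu(W_n)\le^\times\lc(n)$. The members of $\bigcap_nW_n$ \emph{fail} the test. A $K$-trivial set $A$ is \emph{smart for $\cost$} if it obeys $\cost$, and the randoms computing $A$ are precisely those that fail some $\cost$-test. Call $\cost$ \emph{admissible} if $\delta\le^\times\lc$ and $\lc\le1$.

\begin{fact}\label{fact:known}
\begin{enumerate}
\item[(a)] \cite[Thm.~3.4]{Nies:calculus} For cost functions with positive limits, $\cost\to\dost$ iff $\ld\le^\times\lc$.
\item[(b)] \cite[Prop.~4.2]{BGKNT} A random that fails a $\cost$-test computes each set obeying $\cost$.
\item[(c)] \cite[Thm.~4.3]{GMNT} Each admissible cost function has a smart set.
\item[(d)] \cite[Prop.~5.1]{GMNT} Each noncomputable $K$-trivial is smart for a cost function bounded by $1$.
\end{enumerate}
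\end{fact}

\begin{definition}\label{def:profile}
For an admissible cost function $\cost$ let
\[
g_\cost(m)=-\log\lc(n_m),\qquad p_\cost(m)=\sup_{x\ge m}\bigl(g_\cost(x)-(x-m)\bigr).
\]
We call $p_\cost$ the \emph{profile} of $\cost$.
\end{definition}

The function $g_\cost$ is nondecreasing and unbounded, and
\[
-\log\lc(n)\le g_\cost(k(n)),\qquad g_\cost(m)\le p_\cost(m)\le^+m.
\]
Since $p_\cost(m)=\max\{g_\cost(m),p_\cost(m+1)-1\}$, the increments of $p_\cost$ lie in $[0,1]$. Thus $\lceil p_\cost(m)\rceil-\lceil p_\cost(0)\rceil$ is the counting function of a set.

\smallskip\noindent\emph{Conditional randomness deficiency.}
Let $x,y$ range over finite objects. Martin-L\"of's construction of a universal test, carried out with a parameter $x$, yields uniformly $\Sigma^0_1$ classes $U_{x,j}$, decreasing in $j$, with $\mu(U_{x,j})\le2^{-j}$. We let $U_{x,j}=2^\omega$ for $j\le0$, and $D(Y\mid x)=\sup\{j:Y\in U_{x,j}\}$. This is finite when $Y$ is random. Universality means:
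\begin{enumerate}
\item[(D1)] For each uniformly $\Sigma^0_1$ family $V_{x,j}$ there is a constant $b$ such that $D(Y\mid x)\ge j-b$ whenever $Y\in V_{x,j}$ and $\mu(V_{x,j})\le2^{-j}$.
\end{enumerate}
The measure bound is needed only for the pair $x,j$ in question, as the enumeration of each $V_{x,j}$ can be stopped before it exceeds $2^{-j}$. Let $V_{x,j}$ be the union of the $U_{y,j+|\pi|}$, where $\pi$ is a prefix-free description of $y$ given $x$. Then (D1) gives
\begin{enumerate}
\item[(D2)] $D(Y\mid x)\ge D(Y\mid y)-K(y\mid x)-O(1)$, with an absolute constant.
\end{enumerate}

\begin{lemma}\label{lem:capture}
Let $\cost$ be admissible. A random $Y$ fails a $\cost$-test iff $-\log\lc(n)\le^+D(Y\mid n)$.
\end{lemma}
\begin{proof}
From left to right use (D1). Conversely, suppose that $2^{-D(Y\mid n)}<2^b\lc(n)$ for all $n$. The classes $V_n=\bigcup\{U_{n,j}:2^{-j}<2^b\lc(n)\}$ are uniformly $\Sigma^0_1$, contain $Y$, and have measure at most $2^b\lc(n)$. So $\bigcap_{i\le n}V_i$ defines the required test.
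\end{proof}

\section{A lower bound for tests that a random fails}

The idea is to remove measure from the components of a test at a rate proportional to the growth of $\Omega$. Either we exhaust some component, and so cover everything that fails the test, or all the components are large.

\begin{lemma}\label{lem:fill}
Let $\seq{W_n}$ be a test. Uniformly in $n$ and a dyadic rational $\lambda>0$ there is a $\Sigma^0_1$ class $G(n,\lambda)$ of measure at most $\lambda\delta(n)$ with the following property. If $\bigcap_iW_i\not\subseteq G(n,\lambda)$, then $\mu(W_i)\ge\lambda\delta(i)$ for all $i\ge n$.
\end{lemma}
\begin{proof}
Enumerate $G=G(n,\lambda)$ in phases $i=n,n+1,\dots$. In phase $i$, add to $G$ whatever appears in $W_i$ and is not yet in $G$, until the measure added in this phase is exactly $\lambda(\Omega_{i+1}-\Omega_i)$. The last piece can be cut to size because this number is dyadic. Clearly $\mu(G)\le\lambda\delta(n)$.

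If phase $i$ never ends, then $W_i\subseteq G$. So under the hypothesis every phase ends. The sets added in phases $i,i+1,\dots$ are then disjoint subsets of $W_i$ of total measure $\lambda\delta(i)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If a random fails the test $\seq{W_n}$, then $\delta(n)\le^\times\mu(W_n)$.
\end{proposition}
\begin{proof}
The classes $G(0,2^{-j})$ form an ML-test, so one of them omits the given random.
\end{proof}

As $\Omega$ computes each $K$-trivial, it follows that the cost function in Fact~\ref{fact:known}(d) is admissible. \emph{From now on $\cost$ and $\dost$ denote admissible cost functions.}

\begin{proposition}\label{prop:profile}
If a random $Y$ fails a $\cost$-test, then $p_\cost(m)\le^+D(Y\mid\Omega\uhr m)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:fill} to the test, and let $V_{\sigma,j}=G(n(\sigma),2^{|\sigma|-j})$; this class is empty if $n(\sigma)$ is undefined. Let $b$ be given by (D1). Fix a large $m$, and put $\sigma=\Omega\uhr m$, $n=n(\sigma)$ and $j=D(Y\mid\sigma)+b+1$. Since $\mu(V_{\sigma,j})\le2^{-j}$, we have $Y\notin V_{\sigma,j}$.

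Let $x\ge m$. If $n_x\ge n$, the lemma gives $\lc(n_x)\ge^\times2^{m-j}\delta(n_x)>2^{m-j-x-1}$, so $g_\cost(x)-(x-m)\le^+j$. If $n_x<n$, then Lemma~\ref{lem:capture} and (D2) give
\[
g_\cost(x)\le-\log\lc(n)\le^+D(Y\mid n)\le^+D(Y\mid\sigma).
\]
All constants are independent of $m$ and $x$.
\end{proof}

\section{Fragments of \texorpdfstring{$\Omega$}{Omega} given by noncomputable sets}

What is needed for \eqref{eq:criterion} is that the set of positions settles before $\Omega$ does.

\begin{definition}
A set $R$ is \emph{tame} if it has a computable approximation $\seq{R_s}$ such that $R_s(x)=R(x)$ whenever $x\le k(s)$.
\end{definition}

The complement $R^\complement$ of a tame set is tame. The next proof is a familiar use of Solovay tests; compare the bounds on computations from $\Omega$ in \cite{BFL}.

\begin{lemma}\label{lem:tame}
If $\sum_xh(x)2^{-x}<\infty$, then each $h$-c.a.\ set is tame.
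\end{lemma}
\begin{proof}
Whenever $R_s(x)\ne R_{s+1}(x)$, list the interval $[\Omega_s,\Omega_s+2^{-x}]$. This is a Solovay test, and the interval contains $\Omega$ if $x\le k(s)$. So for large $s$ there is no change at any $x\le k(s)$. As $k$ is nondecreasing, the condition for tameness holds for large $s$. Correct the remaining $R_s$ finitely.
\end{proof}

Let $R$ be infinite and tame, and write $k_s(i)=\lfloor-\log(\Omega_s-\Omega_i)\rfloor$ for $i<s$. Define
\[
\cost_R(n,s)=\max\bigl\{2^{-|R_i\cap k_s(i)|}:n\le i<s\bigr\}.
\]
As $s$ grows, $k_s(i)$ decreases to $k(i)$. Hence $\cost_R$ is an admissible cost function with
\[
\lc_R(n)=2^{-|R\cap k(n)|},\qquad g_{\cost_R}(m)=^+p_{\cost_R}(m)=^+|R\cap m|.
\]
For computable $R$ it has the same limit as the function $\cost_{\Omega,R}$ of \cite{GMNT}. Directly from Definition~\ref{def:profile},
\begin{equation}\label{eq:three}
\lc_R\le^\times\lc\iff g_\cost(m)\le^+|R\cap m|\iff p_\cost(m)\le^+|R\cap m|.
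\end{equation}
Let $B_R$ be smart for $\cost_R$. For computable sets, parts (c) and (d) below are \cite[Thms.~7.1 and~6.6]{GMNT}.

\begin{theorem}\label{thm:exact}
Let $R$ and $S$ be infinite tame sets.
\begin{enumerate}
\item[(a)] A random $Y$ computes $B_R$ iff $|R\cap m|\le^+D(Y\mid\Omega\uhr m)$.
\item[(b)] If $A$ is smart for $\cost$, then
\[
A\leT\Omega_R\iff A\leML B_R\iff p_\cost(m)\le^+|R\cap m|.
\]
\item[(c)] A $K$-trivial set is computable from $\Omega_R$ iff it obeys $\cost_R$.
\item[(d)] The following are equivalent:
\begin{enumerate}
\item[(i)] $\Omega_R$ computes each $K$-trivial that $\Omega_S$ computes;
\item[(ii)] $\Omega_R$ fails a $\cost_S$-test;
\item[(iii)] $|S\cap m|\le^+|R\cap m|$;
\item[(iv)] $\cost_S\to\cost_R$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Proposition~\ref{prop:profile} gives the implication from left to right. Conversely, suppose that $D(Y\mid\Omega\uhr m)\ge|R\cap m|-b$ for all $m$. Then $Y$ fails the test
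\[
V_n=\bigcup_{s\ge n}\ \bigcap_{m\le n}U_{\Omega_s\uhr m,\,|R_s\cap m|-b}.
\]
For large $n$ we may look at the term $m=k(n)$. For $s\ge n$ we have $R_s\cap m=R\cap m$, and $\Omega_s\uhr m$ takes at most two values. So $\mu(V_n)\le2^{b+1}\lc_R(n)$.

The other parts rest on the following equivalence.
\begin{equation}\label{eq:key}
\text{$\Omega_R$ fails a $\cost$-test}\iff\lc_R\le^\times\lc .
\end{equation}
Note first that $R(x)=R_{n(\Omega\uhr x)}(x)$. So $\Omega_R$ and $\Omega_{R^\complement}$ are produced from $\Omega$ by a partial computable rule that sends each bit to one of two outputs, having read only the earlier bits. Under such a rule, the inputs whose outputs extend given strings $\sigma$ and $\tau$ have measure at most $2^{-|\sigma|-|\tau|}$. ML-tests therefore pull back to ML-tests. It follows that $\Omega_R$ is random, and that $\Omega_R\oplus\Omega_{R^\complement}$ is random if $R$ is co-infinite. (For c.e.\ sets $R$, the randomness of $\Omega_R$ appears in \cite{MSTWY}.)

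The first $|R\cap m|$ bits of $\Omega_R$ are computed from $\Omega\uhr m$. By (D1) and (a), $\Omega_R$ fails a $\cost_R$-test. This proves \eqref{eq:key} from right to left. Now suppose that $\Omega_R$ fails a $\cost$-test. If $R$ is cofinite, then $\lc_R\le^\times\delta\le^\times\lc$. Otherwise $\Omega_{R^\complement}$ fails a $\cost_{R^\complement}$-test, and the random $\Omega_R\oplus\Omega_{R^\complement}$ fails the product of the two tests. By Proposition~\ref{prop:lower},
\[
2^{-k(n)}\le^\times\lc(n)\,2^{-|R^\complement\cap k(n)|},
\]
which says that $\lc_R\le^\times\lc$. This proves \eqref{eq:key}.

(b) The outer conditions are equivalent by \eqref{eq:three} and \eqref{eq:key}. They imply that each $\cost_R$-test is a $\cost$-test, and so that $A\leML B_R$. In turn this implies $A\leT\Omega_R$, because $B_R\leT\Omega_R$.

(c) One direction is Fact~\ref{fact:known}(b). For the other, let $A\leT\Omega_R$ be $K$-trivial. We may assume that $A$ is noncomputable, and hence smart for some $\cost$. By \eqref{eq:key} we have $\cost\to\cost_R$, so $A$ obeys $\cost_R$.

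(d) Conditions (ii), (iii) and (iv) are each equivalent to $\lc_R\le^\times\lc_S$. By (c), (iv) implies (i). Applying (i) to $B_S$ yields (ii).
\end{proof}

The convergence condition in Lemma~\ref{lem:tame} is exactly what is required.

\begin{theorem}\label{thm:threshold}
Let $h$ be computable. The equivalence \eqref{eq:criterion} holds for all infinite $h$-c.a.\ sets $R$ and $S$ iff $\sum_xh(x)2^{-x}<\infty$.
\end{theorem}
\begin{proof}
It remains to treat a divergent sum. Let $q(x)=\lfloor h(x)/2\rfloor$, so that $\sum_xq(x)2^{-x}=\infty$. Define intervals $I_x=[a_x,b_x)$ by $a_0=0$ and $b_x=\min\{1,a_x+q(x)2^{-x}\}$. If $b_x<1$ let $a_{x+1}=b_x$. Otherwise let $a_{x+1}=0$, and say that a new round begins. There are infinitely many rounds, and the intervals of each round partition $[0,1)$.

Let $x_i$ be the number $x$ in round $i$ with $\Omega\in I_x$. The endpoints of $I_x$ are multiples of $2^{-x}$, so $\Omega\uhr x$ decides whether $\Omega\in I_x$. As in the previous proof, $\Omega(x_0)\Omega(x_1)\cdots$ is random. Put
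\[
S=\{x_i:\Omega(x_i)=0\},\qquad R=\{x_i\in S: i\text{ is even}\}.
\]
Both $R$ and $S\smallsetminus R$ are infinite, so the right side of \eqref{eq:criterion} fails. The left side holds because $\Omega_R=\Omega_S=0^\omega$.

The reals in $I_x$ with bit $0$ at position $x$ form a union of at most $q(x)$ intervals. Replacing $\Omega$ by $\Omega_s$ thus gives approximations of $R$ and $S$ with at most $2q(x)\le h(x)$ changes at $x$.
\end{proof}

\section{The criterion for arbitrary sets, randoms and \texorpdfstring{$K$}{K}-trivials}

We come to the main result. By Fact~\ref{fact:known}(d) it applies to all noncomputable $K$-trivials. When $R$ is infinite and tame, the sequence $Y_R$ in (b) can be taken to be $\Omega_R$, and then no error term is needed.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] If $Y$ is random and $A$ is smart for $\cost$, then
\[
p_\cost(m)+2\log m\le^+D(Y\mid\Omega\uhr m)\ \Rightarrow\ A\leT Y\ \Rightarrow\ p_\cost(m)\le^+D(Y\mid\Omega\uhr m).
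\]
Furthermore, $D(Y\mid\Omega\uhr m)=m-K^Y(\Omega\uhr m)+O(\log m)$.
\item[(b)] For every set $R\subseteq\omega$ there is a random $Y_R$ such that, whenever $A$ is smart for some $\cost$,
\[
p_\cost(m)\le^+|R\cap m|\ \Rightarrow\ A\leT Y_R\ \Rightarrow\ p_\cost(m)\le^+|R\cap m|+5\log m.
\]
\item[(c)] If $A$ is smart for $\cost$ and $B$ is smart for $\dost$, then
\[
p_\cost(m)+2\log m\le^+p_\dost(m)\ \Rightarrow\ A\leML B\ \Rightarrow\ p_\cost(m)\le^+p_\dost(m)+5\log m.
\]
\end{enumerate}
\end{theorem}

The work lies in constructing $Y_R$. We need a random with a prescribed lower bound on its deficiency, which at chosen places does not exceed that bound by much.

\begin{definition}\label{def:escape}
Let $f\colon\omega\to\omega$. A real-valued function $g$ \emph{escapes} $f$ if for every $b\ge1$ there are integers $m\ge j\ge b$ such that $g(m)\ge j+b$ and
\begin{equation}\label{eq:escape}
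f(x)+b\le j+\max\{0,\,x-m-5\log m\}\quad\text{for all }x.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:avoid}
Suppose that $f(x)\le^+x$, and let $\mathcal G$ be a countable family of functions that escape $f$. There is a random $Y$ such that $f(k(n))\le^+D(Y\mid n)$, while no $g\in\mathcal G$ satisfies $g(m)\le^+D(Y\mid\Omega\uhr m)$.
\end{lemma}

We defer the proof to Section~\ref{sec:avoid}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:avoid}]
(a) The second implication is Proposition~\ref{prop:profile}. For the first, let $m=k(n)$. Then $K(\Omega\uhr m\mid n)\le^+2\log m$. By (D2) and the hypothesis, $D(Y\mid n)\ge^+p_\cost(m)\ge-\log\lc(n)$. Now apply Lemma~\ref{lem:capture}.

The last statement is a version of symmetry of information, with the usual counting proof. For $j\le2m$, the set $T^Z_{m,j}=\{\sigma\in2^m:Z\in U_{\sigma,j}\}$ is c.e.\ in $Z$ and has expected size at most $2^{m-j}$. So the classes $\{Z:|T^Z_{m,j}|>m^32^{m-j}\}$ form a Solovay test. Let $m$ be large and $j=\min\{2m,D(Y\mid\Omega\uhr m)\}$. Then $\Omega\uhr m\in T^Y_{m,j}$ and $|T^Y_{m,j}|\le m^32^{m-j}$. This forces $j<2m$, and gives $K^Y(\Omega\uhr m)\le m-D(Y\mid\Omega\uhr m)+O(\log m)$.

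Conversely, for $i\le2m$ let $E_{\sigma,i}=\{Z:K^Z(\sigma)\le i\}$, so that $\sum_{\sigma\in2^m}\mu(E_{\sigma,i})\le2^i$. At most $2^mm^{-3}$ strings $\sigma\in 2^m$ satisfy $\mu(E_{\sigma,i})>m^32^{i-m}$. Over all $m$ and $i\le 2m$, these strings form a Solovay test, so for large $m$ they do not include $\Omega\uhr m$. With $i=K^Y(\Omega\uhr m)$, (D1) and (D2) yield $D(Y\mid\Omega\uhr m)\ge m-i-O(\log m)$.

\smallskip
(b) Let $f(x)=|R\cap x|$. Let $\mathcal G$ consist of the profiles $p_\cost$ for which $p_\cost(m)-f(m)-5\log m$ is unbounded above. Each of them escapes $f$. Indeed, given $b$, consider $j=f(m)+\lceil5\log m\rceil+b$. Then \eqref{eq:escape} holds, because $f(x)\le f(m)+\max\{0,x-m\}$. We can choose $m$ with $p_\cost(m)-j$ as large as we wish. Since $p_\cost(m)\le^+m$, this also ensures $j\le m$.

Let $Y_R$ be given by Lemma~\ref{lem:avoid}. The first implication follows from Lemma~\ref{lem:capture}, and the second from Proposition~\ref{prop:profile}.

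\smallskip
(c) The first implication follows from the two implications in (a). For the second, apply (b) to a set $R$ with $|R\cap m|=^+p_\dost(m)$. Then $Y_R$ computes $B$, and hence $A$.
\end{proof}

For slowly growing functions, the error can be moved from the value to the argument. This is the form used in our applications.

\begin{proposition}\label{prop:slow}
Suppose that $g_\dost(m)\le^+m/4$, and that each random failing a $\dost$-test fails a $\cost$-test. Then $g_\cost(m)\le^+g_\dost(2m)$.
\end{proposition}
\begin{proof}
Suppose not, and let $f=\lceil g_\dost\rceil$. Given $b$, take a large $m$ with $g_\cost(m)\ge f(2m)+2b$, and put $j=f(2m)+b$. Then $j\le m$. Inequality \eqref{eq:escape} is clear for $x\le2m$. For $x>2m$ we have $f(x)+b\le x/3\le x-m-5\log m$. So $g_\cost$ escapes $f$. The random given by Lemma~\ref{lem:avoid} fails a $\dost$-test by Lemma~\ref{lem:capture}, but fails no $\cost$-test by Proposition~\ref{prop:profile}.
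\end{proof}

We now show that a logarithmic term is needed in the second implication of Theorem~\ref{thm:main}(c), and therefore also in (b). The example uses long runs of zeros in $\Omega$.

\begin{theorem}\label{thm:log}
There are an infinite computable set $S$ and an admissible cost function $\dost$ such that the smart sets for $\dost$ are ML-equivalent to $B_S$, and
\[
\limsup_m\frac{|S\cap m|-p_\dost(m)}{\log m}\ge1.
\]
\end{theorem}
\begin{proof}
Let $y_0=0$, and for $i\ge1$ let
\[
\ell_i=\lfloor\log(i+1)\rfloor,\qquad y_i=y_{i-1}+\ell_i,\qquad m_i=2y_i,\qquad\epsilon_i=2^{-m_i-\ell_i}.
\]
Put $S=\bigcup_i[m_i-\ell_i,m_i)$. Then $|S\cap m_i|=y_i$, and $S$ is disjoint from each block $[m_i,m_i+\ell_i)$. An \emph{$i$-interval} is an interval $[z-\epsilon_i,z]$ where $z$ is a multiple of $2^{-m_i}$. For $n<s$ define
\[
\dost(n,s)=\max\bigl\{2^{-y_{i-1}}:1\le i\le s\text{ and $[\Omega_n,\Omega_s]$ contains an $i$-interval}\bigr\}.
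\]
If $n=n(\Omega\uhr m_i)$, then $(\Omega_n,\Omega]$ contains no multiple of $2^{-m_i}$. Hence
\begin{equation}\label{eq:dupper}
\ld(n(\Omega\uhr m_i))\le2^{-y_i},
\end{equation}
and $\dost$ is a cost function. If $k(n)\le m_i-2$, then $\delta(n)>2^{1-m_i}$, so $\ld(n)\ge2^{-y_{i-1}}$. For the least such $i$ we have $|S\cap k(n)|\ge y_{i-1}-1$. Thus $\lc_S\le2\ld$. So $\dost$ is admissible, and each $\cost_S$-test is a $\dost$-test.

Suppose that a random $Y$ fails a $\dost$-test. By \eqref{eq:dupper}, Lemma~\ref{lem:capture} and (D2), $D(Y\mid\Omega\uhr m_i)\ge^+y_i$. For $m_i-\ell_i\le m\le m_{i+1}-\ell_{i+1}$ we have
\[
K(\Omega\uhr m_i\mid\Omega\uhr m)\le^+\max\{0,m_i-m\}=y_i-|S\cap m|.
\]
So $D(Y\mid\Omega\uhr m)\ge^+|S\cap m|$, and $Y$ computes $B_S$ by Theorem~\ref{thm:exact}(a). This proves the ML-equivalence.

The blocks $[m_i,m_i+\ell_i)$ are disjoint, and $\sum_i2^{-\ell_i}=\infty$. As $\Omega$ lies in no null $\Pi^0_1$ class, it is zero throughout the $i$th block for infinitely many $i$. Fix such an $i$. Then $z=0.\Omega\uhr m_i$ satisfies $0<\Omega-z<\epsilon_i$. If $m_i\le x\le m_i+\ell_i-2$, then $\delta(n_x)>2\epsilon_i$, so $[\Omega_{n_x},\Omega)$ contains $[z-\epsilon_i,z]$. Hence $g_\dost(x)\le y_i-\ell_i$. If $x\ge m_i+\ell_i-1$, then
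\[
g_\dost(x)-(x-m_i)\le^+|S\cap x|-(x-m_i)\le y_i-\ell_i+1.
\]
Therefore $p_\dost(m_i)\le|S\cap m_i|-\ell_i+O(1)$ for all large $i$ of this kind. Finally, $\ell_i/\log m_i\to1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:avoid}}\label{sec:avoid}

We build a decreasing sequence of $\Pi^0_1$ classes of randoms. To make $D(Y\mid\Omega\uhr m)<j$ we remove $U_{\Omega\uhr m,j}$ from the current class. This moves the leftmost path across a part of the class of measure at most $2^{-j}$, so the deficiency of the new path is preserved up to level $j$. Beyond precision $m+5\log m$, the approximation to $\Omega$ keeps up with the removal, and the deficiency grows again. These two regimes correspond to the two cases in \eqref{eq:escape}.

\smallskip
Here are the details. Let $P$ be a $\Pi^0_1$ class, with a computable decreasing clopen approximation $\seq{P_n}$. A superscript ${<}Z$ denotes the part of a class lexicographically to the left of $Z$. Let $L(P,n,i)$ be the leftmost clopen part of $P_n$ of measure $2^{-i}$, or all of $P_n$ if its measure is smaller. For $Z\in P$,
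\begin{equation}\label{eq:left}
\mu(P_n\smallsetminus P)+\mu(P^{<Z})<2^{-i}\ \Rightarrow\ Z\in L(P,n,i).
\end{equation}
By \eqref{eq:solovay}, $\mu(P_n\smallsetminus P)\le^\times\delta(n)$. So (D1) provides a constant $b_P$ such that for all $Z\in P$ and all $j,n$,
\begin{equation}\label{eq:early}
\mu(P^{<Z})\le2^{-j}\ \Rightarrow\ D(Z\mid n)\ge\min\{j,k(n)\}-b_P.
\end{equation}

Fix a nonempty $\Pi^0_1$ class $P^0$ of randoms. By \eqref{eq:early} and $f(x)\le^+x$, there is $a\ge0$ such that the leftmost path of $P^0$ lies in each of the open sets $H_n=U_{n,\,f(k(n))-a}$. Call a nonempty $\Pi^0_1$ class $P\subseteq P^0$ \emph{good} if its leftmost path lies in every $H_n$. If $\mathcal G$ is empty, the leftmost path of $P^0$ proves the lemma. Otherwise we use the following.

\begin{claim}\label{clm:step}
Let $P$ be good, $g\in\mathcal G$ and $e\in\omega$. There are a good class $P'\subseteq P\cap\bigcap_{n<e}H_n$ and $m\ge e$ such that $D(Z\mid\Omega\uhr m)<g(m)-e$ for all $Z\in P'$.
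\end{claim}
\begin{proof}
Since $j\le m$ in Definition~\ref{def:escape}, inequality \eqref{eq:escape} gives $f(x)+b\le x$ for $x\ge m$. Thus $x-f(x)\to\infty$. Choose $N\ge e$ such that $f(k(n))\le k(n)-b_P$ for all $n\ge N$. Choose an initial segment $\rho$ of the leftmost path of $P$ with $[\rho]\subseteq\bigcap_{n<N}H_n$. The class $Q=P\cap[\rho]$ contains a random, so it has positive measure.

For a string $\sigma$ of length $m\ge1$ and $0\le j\le m$, let $Q^{\sigma,j}=Q\smallsetminus U_{\sigma,j}$. It is approximated by $Q^{\sigma,j}_n=Q_n\smallsetminus U_{\sigma,j}[n]$, where $[n]$ denotes the clopen part enumerated by stage $n$. Let $w_m=2^{-\lceil(9/4)\log m\rceil}$, so that $\sum_m(m+1)w_m<\infty$. The sequence
\[
\alpha_s=\sum_{m=1}^s\ \sum_{|\sigma|=m}\ \sum_{j=0}^m w_m2^{j-m}\mu(U_{\sigma,j}[s])
\]
is computable, nondecreasing and bounded. Applying \eqref{eq:solovay} to it and to $1-\mu(Q_s)$, we obtain
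\[
\mu(Q^{\sigma,j}_n\smallsetminus Q^{\sigma,j})\le C\,w_m^{-1}2^{m-j}\delta(n),
\]
where $C$ does not depend on $\sigma$, $j$ or $n$. If $Z$ is the leftmost path of $Q^{\sigma,j}$, then \eqref{eq:left} and (D1) give
\[
D(Z\mid n,\sigma,j)\ge j+k(n)-m-\tfrac94\log m-O(1),
\]
again uniformly. If moreover $\sigma=\Omega\uhr m$ and $k(n)\ge m$, then $K(\sigma,j\mid n)\le K(m,j)+O(1)\le\frac94\log m+O(1)$. By (D2), there is $m_0$ such that in this situation
\begin{equation}\label{eq:late}
D(Z\mid n)\ge j+k(n)-m-5\log m,\quad\text{provided that }m\ge m_0.
\end{equation}

Now take $b\ge\max\{1,e,b_P,m_0\}$ with $2^{-b}<\mu(Q)$. Let $m$ and $j$ be as in Definition~\ref{def:escape}, and put $P'=Q^{\Omega\uhr m,j}$. This class is nonempty, and each of its members $X$ satisfies $D(X\mid\Omega\uhr m)<j\le g(m)-e$.

It remains to check that the leftmost path $Z$ of $P'$ lies in each $H_n$. For $n<N$ this holds because $Z\in[\rho]$. Let $n\ge N$. If $k(n)>m+5\log m$, then \eqref{eq:late} and \eqref{eq:escape} give $D(Z\mid n)\ge f(k(n))$. Otherwise \eqref{eq:escape} and the choice of $N$ give $f(k(n))\le\min\{j,k(n)\}-b_P$. Both $Z$ and the leftmost path of $P$ extend $\rho$, so $P^{<Z}\subseteq Q$. Hence $P^{<Z}\subseteq U_{\Omega\uhr m,j}$, and \eqref{eq:early} again gives $D(Z\mid n)\ge f(k(n))$.
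\end{proof}

Starting with $P^0$, apply the claim in turn to all pairs $(g,e)$. By compactness the resulting classes have a common member $Y$. It is random and lies in every $H_n$, and $g(m)-D(Y\mid\Omega\uhr m)$ is unbounded above for each $g\in\mathcal G$. This proves Lemma~\ref{lem:avoid}.\qed

\section{Each nonzero ML-ideal has an undecidable theory}

In this section ``degree'' means ML-degree of a $K$-trivial set. An \emph{ideal} is a set of degrees that is closed downward and under the join induced by $\oplus$.

\begin{theorem}\label{thm:undec}
If $\mathcal I$ is an ideal containing a nonzero degree, then the first-order theory of $(\mathcal I,\le)$ is undecidable.
\end{theorem}

We will define each finite graph in $\mathcal I$ by fixed formulas with parameters. The parameters are the degrees of sets $B_R$, about which Theorem~\ref{thm:exact} gives exact information. The quantifiers range over arbitrary degrees, for which we have Proposition~\ref{prop:slow}. We work on a grid coarse enough to absorb the error in that proposition.

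\smallskip\noindent\emph{The grid.}
For each nonzero degree $a$ fix an admissible $\cost_a$ for which some member of $a$ is smart, and write $g_a$ for $g_{\cost_a}$. Fix a nonzero $u\in\mathcal I$. We define movable markers $t_i$. At stage $s$, let $i<s$ be least such that we see $\cost_u(t_i,s)>2^{-4i^2}$; if there is none, let $i=s$. Assign to $t_i,\dots,t_s$ in turn new positive values, each at least $8$ times every value used before. Since $\lc_u$ tends to $0$, each marker settles. The final values satisfy $t_{i+1}\ge8t_i$ and $\lc_u(t_i)\le2^{-4i^2}$.

Let $\mathcal F$ be the set of computable nondecreasing functions $\phi\colon\omega\to\omega$ with $\phi(i)=i+O(1)$. We write $\le^*$ for domination at almost all arguments. For $\phi\in\mathcal F$, take $i_0\ge1$ such that $\phi(i)^2\le8^i$ for all $i\ge i_0$, and put
\[
R_\phi=\bigcup_{i\ge i_0}\bigl[t_i+\phi(i-1)^2,\ t_i+\phi(i)^2\bigr).
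\]
A number lies in $[t,2t)$ for at most one value $t$ ever given to a marker. So $R_\phi$ has an approximation with at most two changes at each number, and is tame. For $t_i\le m\le t_{i+1}$,
\begin{equation}\label{eq:median}
|R_\phi\cap m|=^+\operatorname{median}\{\phi(i-1)^2,\ m-t_i,\ \phi(i)^2\},
\end{equation}
and the right side equals $\phi(i)^2$ when $m\ge2t_i$. Let $\dg\phi$ be the degree of $B_{R_\phi}$. If $n$ is large and $t_i\le k(n)<t_{i+1}$, then $n\ge t_i$, so $\lc_u(n)\le2^{-4i^2}\le\lc_{R_\phi}(n)$. Hence $\dg\phi\le u$, and $\dg\phi\in\mathcal I$.

We use $a_1\wedge\dots\wedge a_r\le b$ to abbreviate ``each common lower bound of $a_1,\dots,a_r$ is below $b$''. The existence of meets is not assumed. The right side of \eqref{eq:median} commutes with maxima and minima of functions in $\mathcal F$. By intersecting tests, and by Theorem~\ref{thm:exact}(b), we get respectively
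\begin{equation}\label{eq:lattice}
\begin{aligned}
\phi\le^*\max\{\phi_1,\phi_2\}&\ \Rightarrow\ \dg\phi\le\dg{\phi_1}\vee\dg{\phi_2},\\
\min\{\phi_1,\dots,\phi_r\}\le^*\phi&\ \Rightarrow\ \dg{\phi_1}\wedge\dots\wedge\dg{\phi_r}\le\dg\phi.
\end{aligned}
\end{equation}

For a nonzero degree $a$, let $\hat a(i)=\bigl\lfloor\sqrt{g_a(4t_i)}+1/2\bigr\rfloor$. This function is nondecreasing. For $\phi\in\mathcal F$ let $\phi^+(i)=\phi(i+1)+1$.

\begin{lemma}\label{lem:round}
Let $\phi,\tau\in\mathcal F$, and let $a_1,a_2,\dots$ be nonzero degrees below $\dg\tau$.
\begin{enumerate}
\item[(a)] If $\dg\phi\le a_1\vee a_2$, then $\phi\le^*\max\{\hat a_1,\hat a_2\}$.
\item[(b)] If $a_1\wedge\dots\wedge a_r\le\dg\phi$, then $\min_j\hat a_j\le^*\phi$.
\item[(c)] If $\min_j\hat a_j\le^*\phi$, then $a_1\wedge\dots\wedge a_r\le\dg{\phi^+}$.
\end{enumerate}
In particular, if $a=\dg\phi$ then $\hat a(i)=\phi(i)$ for almost all $i$.
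\end{lemma}
\begin{proof}
By Theorem~\ref{thm:exact}(b), $g_{a_j}(m)\le^+|R_\tau\cap m|\le^+m/4$. So Proposition~\ref{prop:slow} is available.

(a) A random that fails a $\min\{\cost_{a_1},\cost_{a_2}\}$-test computes the members of both degrees, and so fails a $\cost_{R_\phi}$-test. Therefore
\[
\phi(i)^2=^+|R_\phi\cap2t_i|\le^+\max\{g_{a_1}(4t_i),g_{a_2}(4t_i)\}.
\]
Take square roots. Since $\phi(i)\to\infty$, the constant eventually disappears in the rounding.

(b) A smart set for $\max_j\cost_{a_j}$ lies below each $a_j$, and hence below $\dg\phi$. By Theorem~\ref{thm:exact}(b), $\min_jg_{a_j}(4t_i)\le^+\phi(i)^2$. Round as before.

(c) Let $e$ be a nonzero common lower bound. For large $i$ and $2t_{i-1}\le m\le2t_i$,
\[
g_e(m)\le^+\min_jg_{a_j}(4t_i)\le(\phi(i)+1)^2=\phi^+(i-1)^2\le^+|R_{\phi^+}\cap m|.
\]
So $e\le\dg{\phi^+}$ by \eqref{eq:three} and Theorem~\ref{thm:exact}(b).
\end{proof}

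\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Consider a finite graph with vertex set $\{2,4,\dots,N-2\}$, where $N$ is even, and edge relation $E$. Write each $i\ge1$ as $qN+t$ with $1\le t\le N$, and say that $i$ lies in \emph{block} $q$. A vertex will be represented by four degrees that mark a position in each block. Our conditions prevent this position from decreasing from one block to the next, so it is eventually constant.

All functions below lie in $\mathcal F$, once we give them the value $0$ at $0$ and replace negative values by $0$. The components of codes and the degrees $e,e'$ below range over the nonzero degrees below $\dg\tau$, where $\tau(i)=i+N$.

\smallskip\noindent\emph{Codes.}
Let $t^-$ be the largest even number strictly less than $t$. For $\epsilon\in\{0,1\}$ and even $r\in[0,N]$, define functions of $i=qN+t$ by the following table, where congruences are modulo $2$.
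\[
\begin{array}{c|c|c}
 & q\equiv\epsilon & q\not\equiv\epsilon\\ \hline
\kappa_\epsilon & qN+t & qN\\
\psi_\epsilon & qN & (q-1)N+t^-\\
\alpha^r_\epsilon & qN+r & (q-1)N+r\\
\beta^r_\epsilon & (q-1)N\text{ if }t\le r,\quad(q+1)N\text{ if }t>r & qN
\end{array}
\]
A \emph{code} is a tuple $(a_0,a_1,b_0,b_1)$ such that for both values of $\epsilon$,
\begin{equation}\label{eq:code}
\dg{\kappa_\epsilon}\le a_\epsilon\vee b_\epsilon\qquad\text{and}\qquad a_\epsilon\wedge b_{1-\epsilon}\le\dg{\psi_\epsilon}.
\end{equation}
The table shows that $\kappa_\epsilon\le\max\{\alpha^r_\epsilon,\beta^r_\epsilon\}$ and $\min\{\alpha^r_\epsilon,\beta^r_{1-\epsilon}\}\le\psi_\epsilon$. So by \eqref{eq:lattice}, the degrees $a_\epsilon=\dg{\alpha^r_\epsilon}$ and $b_\epsilon=\dg{\beta^r_\epsilon}$ form a code, the \emph{standard code} for $r$.

Given any code and a block $q$, let $\epsilon\equiv q$. Let $v_q\in[0,N]$ be largest such that $\hat b_\epsilon(qN+t)<qN+t$ for $1\le t\le v_q$. By Lemma~\ref{lem:round}, conditions \eqref{eq:code} give $\kappa_\epsilon\le^*\max\{\hat a_\epsilon,\hat b_\epsilon\}$ and $\min\{\hat a_\epsilon,\hat b_{1-\epsilon}\}\le^*\psi_\epsilon$.

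Suppose that $q$ is large and $v_q>0$. The first inequality shows that $\hat a_\epsilon(qN+v_q)\ge qN+v_q$. Let $v$ be the least even number with $v\ge v_q$. For $i=(q+1)N+t$ with $1\le t\le v$ we have $\psi_\epsilon(i)=qN+t^-<qN+v_q\le\hat a_\epsilon(i)$. So the second inequality gives $\hat b_{1-\epsilon}(i)\le\psi_\epsilon(i)<i$. Thus $v_{q+1}\ge v$.

It follows that $v_q$ is eventually equal to an even number $r$, which we call the \emph{value} of the code. The standard code for $r$ has value $r$. For a code of value $r$, large $q$, and $\epsilon\equiv q$, we have:
\begin{enumerate}
\item[(V1)] if $r>0$ then $\hat a_\epsilon(qN+r)\ge qN+r$;
\item[(V2)] if $r<N$ then $\hat b_\epsilon(qN+r+1)\ge qN+r+1$;
\item[(V3)] for $i=(q+1)N+t$, if $t\le r$ then $\hat b_{1-\epsilon}(i)\le\psi_\epsilon(i)$, and if $t>r$ then $\hat a_\epsilon(i)\le\psi_\epsilon(i)$.
\end{enumerate}
Here (V2) holds by the maximality of $v_q$. For the second half of (V3), note that (V2) in block $q+1$ gives $\hat b_{1-\epsilon}(i)>\psi_\epsilon(i)$. The rest was shown above.

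\begin{claim}\label{clm:order}
If $(a_0,a_1,b_0,b_1)$ and $(a'_0,a'_1,b'_0,b'_1)$ are codes with values $r$ and $s$, then $r\le s$ iff $a_0\wedge b'_1\le\dg{\psi_0^+}$.
\end{claim}
\begin{proof}
Let $q$ be large and even. If $r\le s$, then (V3) gives $\min\{\hat a_0,\hat b'_1\}\le\psi_0$ on block $q+1$. By monotonicity the same holds on block $q$, since $\psi_0$ has the value $qN$ both there and at $(q+1)N+1$. Now apply Lemma~\ref{lem:round}(c).

If $r>s$, then $r\ge s+2$. At $i=(q+1)N+s+1$, both $\hat a_0(i)$ and $\hat b'_1(i)$ are at least $qN+s+2$, by (V1) and (V2). But $\psi_0^+(i)=qN+s+1$. Now apply Lemma~\ref{lem:round}(b).
\end{proof}

Thus the preorder on codes given by their values is definable. After discarding its least and greatest classes, we have a definable copy of the vertex set.

\smallskip\noindent\emph{Edges.}
For even $q$, let $\zeta$ have the value $(q+1)N$ on blocks $q$ and $q+1$. Let $(r_q,s_q)$, for even $q$, run periodically through the pairs in $E$. Let $\theta$ agree with $\zeta$, except that
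\[
\theta(qN+t)=qN+r_q-1\quad\text{for even $q$ and }t\le r_q+1.
\]
Define $\theta'$ in the same way from $s_q$. If $E$ is empty, put $\theta=\theta'=\zeta$.

\begin{claim}\label{clm:edge}
For vertices $r$ and $s$, we have $(r,s)\notin E$ iff there are codes $(a_0,a_1,b_0,b_1)$ of value $r$ and $(a'_0,a'_1,b'_0,b'_1)$ of value $s$, and degrees $e,e'$, such that
\[
\dg\zeta\le e\vee e',\qquad a_0\wedge b_0\wedge e\le\dg\theta,\qquad a'_0\wedge b'_0\wedge e'\le\dg{\theta'}.
\]
\end{claim}
\begin{proof}
If $E$ is empty, take $e=e'=\dg\zeta$. So assume that $E$ is nonempty.

Suppose that the witnesses exist and $(r,s)\in E$. Take a large even $q$ with $(r_q,s_q)=(r,s)$. By Lemma~\ref{lem:round}(a) and symmetry, we may assume that $\hat e(qN+1)\ge(q+1)N$. At $i=qN+r+1$, each of $\hat a_0$, $\hat b_0$ and $\hat e$ is at least $qN+r>\theta(i)$. This contradicts Lemma~\ref{lem:round}(b).

Suppose that $(r,s)\notin E$. For even $q$, define $\eta$ on blocks $q$ and $q+1$ to be $qN$ if $r_q=r$, and $(q+1)N$ otherwise. Define $\eta'$ likewise from $s_q$ and $s$. Then $\max\{\eta,\eta'\}=\zeta$. To see that $\min\{\alpha^r_0,\beta^r_0,\eta\}\le\theta$, we need only consider $i=qN+t$ with $q$ even and $t\le r_q+1$. There $\alpha^r_0(i)\le\theta(i)$ if $r<r_q$, while $\eta(i)\le\theta(i)$ if $r=r_q$, and $\beta^r_0(i)\le\theta(i)$ if $r>r_q$. The same argument applies to $s$, $\eta'$ and $\theta'$. By \eqref{eq:lattice}, the standard codes together with $e=\dg\eta$ and $e'=\dg{\eta'}$ are witnesses.
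\end{proof}

The formulas in \eqref{eq:code} and in the two claims do not depend on the graph; only their parameters do. Let $T$ be the set of sentences $\chi$ in the language of graphs such that $\mathcal I$ satisfies ``for all parameters for which these formulas define a graph, that graph satisfies $\chi$''. Then $T$ is many-one reducible to the theory of $\mathcal I$. It contains every sentence true in all graphs, and only sentences true in all finite graphs. No such set is computable, by the hereditary undecidability of the theory of finite graphs \cite{Lavrov}.
\end{proof}

\section{The strongly jump-traceable sets do not form a principal ideal}

By \cite[Cor.~9.4]{GMNT}, the strongly jump-traceable sets are the $K$-trivials computed by $\Omega_R$ for every infinite computable $R$. Some of them are noncomputable \cite{FNS}. If $R$ is restricted to the computable sets of positive lower density, one obtains the larger class of $1/\omega$-bases \cite[Section~9]{GMNT}. Both classes determine ML-ideals.

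\begin{theorem}\label{thm:sjt}
For each strongly jump-traceable set $B$ there is a strongly jump-traceable set $A$ with $B<_{\mathrm{ML}}A$. The same holds for the $1/\omega$-bases. In particular, neither ML-ideal is principal.
\end{theorem}
\begin{proof}
Let $\mathcal R$ be the family of computable sets that defines the class in question. It contains $\omega$. If $R\in\mathcal R$, then the set $R'$ consisting of every fourth element of $R$ is also in $\mathcal R$.

The class has noncomputable members, so we may assume that $B$ is noncomputable. Let it be smart for $\cost$. For $R\in\mathcal R$ we have $B\leT\Omega_{R'}$, and Theorem~\ref{thm:exact}(b) gives
\[
4g_\cost(m)\le^+|R\cap m|.
\]
The case $R=\omega$ shows that the fourth power $\cost^4$ is admissible, with $g_{\cost^4}=4g_\cost$. Let $A$ be smart for $\cost^4$. By \eqref{eq:three} and Theorem~\ref{thm:exact}(b), $A\leT\Omega_R$ for each $R\in\mathcal R$, so $A$ belongs to the class. Each $\cost^4$-test is a $\cost$-test, so $B\leML A$.

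If $A\leML B$, then Proposition~\ref{prop:slow} gives $4g_\cost(m)\le^+g_\cost(2m)$. Since $g_\cost$ tends to infinity, $g_\cost(2m)\ge3g_\cost(m)>0$ for all large $m$. This contradicts $g_\cost(m)\le^+m$.
\end{proof}

\end{document}
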